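\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dt}{{\Delta t}}
\newcommand{\Nop}{\mathcal{N}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Bop}{\mathcal{B}}
\newcommand{\Aop}{\mathcal{A}}
\newcommand{\ve}{\vec{e}}
\newcommand{\vc}{\vec{c}}
\newcommand{\bT}{\vec{b}^{\,T}}
\newcommand{\sov}[1]{\vec{\tau}^{\,(#1)}}
\newcommand{\err}{\epsilon}
\newcommand{\tf}{t_{\mathrm{f}}}
\newcommand{\RemarkEnd}{~\hfill$\clubsuit$}

\begin{document}
\parskip.9ex

\title[Removing Order Reduction for Nonlinear IBVPs]
{Removing Order Reduction from Implicit Runge-Kutta Methods for Nonlinear Initial Boundary Value Problems}
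\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper shows that order reduction in implicit Runge-Kutta time-stepping of nonlinear initial boundary value problems can be removed, at every order, by changing only the boundary values of the stages. The new values are computed explicitly from the data and from the numerical solution near the boundary. Every A-stable scheme whose coefficient matrix has its eigenvalues in the open right half plane then converges with its classical order, without a CFL condition. This holds for fully nonlinear parabolic systems, nonlinear Schr\"odinger and Korteweg-de Vries equations, one-dimensional hyperbolic systems, and the incompressible Navier-Stokes equations. With suitable starting values, the full order extends to any prescribed number of spatial derivatives. Two further theorems show that the linear theory does not carry over. Boundary values computed from local data alone cannot raise the order above the stage order plus two. With conventional boundary values, numerical boundary layers can reduce the order in the interior of the domain, even for a parabolic equation.
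\end{abstract}

\maketitle

\section{Introduction}
Implicit Runge-Kutta (RK) methods offer unconditional stability at any order of accuracy. On initial boundary value problems (IBVPs) they rarely attain that order. The \emph{conventional} boundary conditions (b.c.) give each stage the boundary data that belong to its own time, and with them the convergence rate is governed by the stage order $q$ instead of the classical order $p$. Rosales, Seibold, Shirokoff, and Zhou \cite{RSSZ} described this order reduction geometrically for linear problems. The stages develop boundary layers (BLs), which spoil the solution near the boundary and spoil its derivatives even more. They also showed how \emph{modified boundary conditions} (MBC), computed from the data, suppress the layers. For nonlinear problems that computation stops at its third-order term, which contains unknown derivatives of the solution \cite[\S4.3]{RSSZ}. The obstacle goes back to \cite{CGAD}. It has left open whether a given high-order implicit scheme can be made to converge at its order on a nonlinear IBVP.

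We answer this question for problems of the form
\begin{equation}\label{eq:IBVP}
\begin{cases}
u_t=\Nop(t,u) & \text{in}\quad \Omega\times(0,\tf),\\
\Bop u=g(t) & \text{on}\quad \partial\Omega\times[0,\tf],\\
u=u_0 & \text{on}\quad \Omega\times\{t=0\},
\end{cases}
\qquad \Nop(t,u)=F(t,x,Ju).
\end{equation}
Here $\Omega\subset\mathbb{R}^d$ is a smooth bounded domain, $u$ may be vector valued, and $Ju$ lists the spatial derivatives of $u$ of orders $0,\dots,\ell$. The function $F$ is smooth and may be nonlinear in all arguments. The boundary operator $\Bop$ is linear, independent of time, and of order less than $\ell$. The exact solution $u^*$ is assumed smooth. As in \cite{RSSZ}, only time is discretized, so that the problem is infinitely stiff and no CFL condition can be invoked. The results are as follows.
\begin{enumerate}[(a)]
\item \emph{The classical order can be recovered for any scheme in the class \eqref{eq:scheme_assumption}} (Theorem~\ref{thm:main}). We construct \emph{look-ahead b.c.} that yield order $p$ in $L^2$ and in $H^\ell$, and with suitable starting values in any prescribed $H^k$. The class contains the Gauss and Radau~IIA methods and all A-stable diagonally implicit (DIRK) methods of order $p\ge2$ with positive diagonal. The equation need not be parabolic. The construction uses no implicit solves and no derivatives of $F$ or $g$.
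\item \emph{Local data are not enough} (Theorem~\ref{thm:barrier}). For Burgers' equation, MBC that use only the forcing, the initial data, and the data at the boundary point in question are limited to order $q+2$.
\item \emph{Order reduction is not confined to the boundary} (Theorem~\ref{thm:interior}). For a nonlinear diffusion equation with conventional b.c., the BLs generate an interior error of size $\dt^{2q+3/2}$, whose coefficient we compute.
\end{enumerate}

\subsection{A Simple Example IBVP}
Consider $u_t+uu_x=u_{xx}+f$ on $(0,1)$ with Dirichlet b.c., and start an RK step from the exact solution. If there were no boundary, the vector of stage values at $x=0$ would be, in the notation of \S\ref{ssec:notation},
\begin{equation}\label{eq:example}
g\,\ve+\dt\,g'\,\vc+\dt^2g''A\vc+\dt^3\Big(g'''A^2\vc-\big(f_{tt}-2g'u^*_{xt}\big)A\sov{2}\Big)+O(\dt^4).
\end{equation}
Imposing anything else creates a BL. The terms up to $\dt^2$ are known from the data, but $u^*_{xt}$ is not. For Crouzeix's fourth-order DIRK scheme, Theorem~\ref{thm:barrier} shows that this term rules out any order above three for MBC based on local data. With the look-ahead b.c., the same scheme converges with order four in the maximum norm, for both $u$ and $u_x$.

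\subsection{Why the Numerical Solution Can Be Fed Back}
The missing information has to come from the numerical solution $u^n$, and the difficulty is stability. The term of order $\dt^j$ in an expansion such as \eqref{eq:example} contains up to $j\ell$ spatial derivatives. On the length scale $\dt^{1/\ell}$ of the BLs, every such term responds to an error in $u^n$ with a gain of order one. Such a feedback can destroy the stability of the scheme.

However, the part of the response with all $j\ell$ derivatives is the same as for a linear autonomous problem, and for such problems the stage values are determined by $g$. We therefore take that part from the data, and only the remainder from $u^n$. After a filter at the scale $\dt^{1/\ell}$, the remainder has gain $O(\dt)$. A perturbation of that size preserves stability, even if neither the equation nor the scheme provides damping. The splitting is carried out by a fixed linear combination of explicitly predicted values, so no expansion has to be derived by hand.

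\subsection{Relation to Prior Research}
\subsubsection{Error analysis with conventional b.c.}
Sharp convergence rates in terms of the stage order are known for linear \cite{OR} and quasilinear \cite{LOquasi} parabolic equations. Fully nonlinear equations are treated in \cite{OT,KLL}. Lubich and Ostermann \cite{LOinterior} proved that the classical order is retained away from the boundary for linear parabolic problems with a time-independent operator. The analysis in \cite{RSSZ} gives the shape of the BLs for linear time-periodic problems. That paper also observes an interior loss of order for the Schr\"odinger equation, caused by dispersive waves. The loss in Theorem~\ref{thm:interior} has a different cause and occurs despite parabolic smoothing.

\subsubsection{Avoiding order reduction}
There are two main approaches.
\begin{enumerate}[i)]
\item \emph{Special schemes.} Weak stage order \cite{RSSZ,BKSS} removes order reduction for linear problems. Stiff order conditions for semilinear problems are derived in \cite{RSBS}, and DIRK schemes of orders four and five that satisfy them are given in \cite{RBSS}. Rational methods for semilinear problems are proposed in \cite{ACP}.
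\item \emph{Modified b.c.} The idea of imposing the stage values that the scheme would produce without a boundary is due to Carpenter, Gottlieb, Abarbanel, and Don \cite{CGAD}; see also \cite{AGC,Pathria}. Convergence at every order was proved for linear problems by Alonso-Mallo \cite{Alonso}, and with time-dependent operators in \cite{AC04}. Derivatives of the numerical solution are used at the boundary in \cite{WZS,ZHR,GLCG}. The last of these treats implicit-explicit schemes of general order for nonlinear convection with linear diffusion, and verifies the order numerically. Corrections of this kind have been analyzed for Rosenbrock and exponential methods, for equations with a linear principal part \cite{AC21,CM}.
\end{enumerate}
We know of no earlier theorem that gives the classical order of a general implicit RK scheme on a nonlinear IBVP. The new ingredients are the formula \eqref{eq:lookahead} and the bound on its feedback in Lemma~\ref{lem:feedback}. Comparing the numerical solution with a more accurate smooth approximate solution is a device of Strang \cite{Strang}.

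The paper proceeds as follows. The interior error under conventional b.c.\ is computed in \S\ref{sec:interior}. The barrier for data-based MBC and the look-ahead b.c.\ are presented in \S\ref{sec:MBC}. The main theorem is stated and proved in \S\ref{sec:convergence}, and its limitations are discussed in \S\ref{sec:outlook}.

\section{Order Reduction in the Interior}\label{sec:interior}
\subsection{Notation for Implicit Runge-Kutta Schemes}\label{ssec:notation}
A scheme with $s$ stages is given by $A$, $\vec b$, and $\vc=A\ve$, where $\ve=(1,\dots,1)^T$. Functions, products, and powers act on stage vectors componentwise. Its stability function is
\begin{equation}\label{eq:R}
R(z)=1+z\bT(I-zA)^{-1}\ve=R_\infty+\bT A^{-1}(I-zA)^{-1}\ve,\qquad R_\infty=1-\bT A^{-1}\ve .
\end{equation}
Throughout the paper we assume:
\begin{equation}\label{eq:scheme_assumption}
\parbox{0.8\textwidth}{The scheme is A-stable, it has classical order $p\ge2$, and the eigenvalues of $A$ have positive real parts.}
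\end{equation}
One step for \eqref{eq:IBVP}, with stage boundary values $\vec G^n$, reads
\begin{align}
\vec U&=u^n\ve+\dt\,A\,\Nop(t_n+\vc\,\dt,\vec U),\qquad \Bop\vec U=\vec G^n,\label{eq:stages}\\
u^{n+1}&=u^n+\dt\,\bT\Nop(t_n+\vc\,\dt,\vec U)=R_\infty u^n+\bT A^{-1}\vec U.\label{eq:update}
\end{align}
The conventional b.c.\ are $\vec G^n=g(t_n+\vc\,\dt)$. The stage order residuals are $\sov{j}=A\vc^{\,j-1}-\vc^{\,j}/j$, and $q$ is the largest integer $\le p$ with $\sov{j}=0$ for $j\le q$. The order conditions give $\bT\sov{j}=0$ for $j<p$. For smooth $y$, Taylor's formula gives
\begin{equation}\label{eq:residual}
y(t)\ve+\dt\,Ay'(t+\vc\,\dt)-y(t+\vc\,\dt)\sim\sum_{j>q}\frac{\dt^j}{(j-1)!}\,y^{(j)}(t)\,\sov{j}.
\end{equation}

\subsection{The Interior Error for a Nonlinear Diffusion Equation}
Let $\phi\in C^\infty(\mathbb{R})$, and consider
\begin{equation}\label{eq:model}
u_t=(u_x+u_x^2)_x+\phi'(t)\ \text{ on }(0,1),\qquad u(0,t)=u(1,t)=\phi(t),\qquad u_0=\phi(0).
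\end{equation}
The solution is $u^*=\phi(t)$. The quadratic term vanishes on $u^*$, but not inside the BLs. Its effect is measured by the constant
\begin{equation}\label{eq:gamma}
\gamma=\int_0^\infty\bT\,\vec Y(-\xi^2)^2\,d\xi,\qquad
\vec Y(z)=(I-zA)^{-1}\Big(\sov{q+1}+\frac{z\bT(I-zA)^{-1}\sov{q+1}}{1-R(z)}\,\ve\Big).
\end{equation}

\begin{theorem}[Interior error]\label{thm:interior}
Suppose $|R_\infty|<1$ and $q<p$. Let $\chi\in C_c^\infty(0,1)$ satisfy $\chi(1-x)=-\chi(x)$. Let $\psi$ solve $\psi_t=\psi_{xx}$ with $\psi(\cdot,0)=\chi$ and homogeneous Dirichlet b.c. For small $\dt$, the scheme with conventional b.c.\ applied to \eqref{eq:model} has a solution with $\vec U_x=O(\dt^{q+1/2})$. As $\dt\to0$ and $t_n\to t\in(0,\tf]$, this solution satisfies
\[
\dt^{-(2q+3/2)}\int_0^1\big(u^n-u^*(t_n)\big)\chi\,dx\ \longrightarrow\
-\frac{4\gamma}{\pi\,(q!)^2}\int_0^t\psi_x(0,t-t')\,\phi^{(q+1)}(t')^2\,dt'.
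\]
\end{theorem}

\begin{proof}
\emph{Step 1: Fourier modes.} Let $\err^n=u^n-\phi(t_n)$ and $\vec E^n=\vec U-\phi(t_n+\vc\,\dt)$, and put $\vec Z^n=\vec E^n_x$. Then $\vec E^n=0$ at $x=0,1$, and
\[
\vec E^n=\err^n\ve+\dt\,A\big(\vec Z^n+(\vec Z^n)^2\big)_x+\vec d^{\,n},\qquad
\err^{n+1}=\err^n+\dt\,\bT\big(\vec Z^n+(\vec Z^n)^2\big)_x+d_0^n .
\]
The residuals are constant in $x$. They satisfy $d_0^n=O(\dt^{p+1})$ and, by \eqref{eq:residual},
\[
\vec d^{\,n}=\frac{\dt^{q+1}}{q!}\,\phi^{(q+1)}(t_n)\,\sov{q+1}+O(\dt^{q+2}).
\]
For $k\ge1$, let $\vec Z_k^n$ and $\vec Q_k^n$ be the coefficients of $\cos k\pi x$ in $\vec Z^n$ and $(\vec Z^n)^2$. Let $y_k^n/(k\pi)$ be the coefficient of $\sin k\pi x$ in $\err^n$. Put $z_k=-\dt\,k^2\pi^2$, and let $\sigma_k=4$ for odd $k$ and $\sigma_k=0$ for even $k$. Dropping the index $k$, the equations become $y^0=0$ and
\begin{equation}\label{eq:modes}
\begin{split}
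\vec Z^n&=(I-zA)^{-1}\big(y^n\ve+\sigma\vec d^{\,n}+zA\vec Q^n\big),\\
y^{n+1}&=R(z)y^n+z\bT(I-zA)^{-1}\big(\sigma\vec d^{\,n}+\vec Q^n\big)+\sigma d_0^n .
\end{split}
\end{equation}
In the sector $|\arg(-z)|\le\pi/4$ we have
\[
\|(I-zA)^{-1}\|\le \frac{C}{1+|z|},\qquad 1-|R(z)|\ge \frac{c\,|z|}{1+|z|}.
\]
The second bound follows from $R(z)=1+z+O(z^2)$, the maximum principle, and $|R_\infty|<1$. Hence the response to $\vec Q$ alone obeys $\max_n|\vec Z^n|\le C\max_n|\vec Q^n|$. Denote the response for $\sigma=1$ and $\vec Q=0$ by $\dt^{q+1}\vec Y^n(z)$. Summing the geometric series in \eqref{eq:modes} gives
\begin{equation}\label{eq:Ybound}
|\vec Y^n(z)|\le \frac{C}{1+|z|}\qquad\text{in the sector, for }|z|\ge\dt .
\end{equation}
It also gives $\vec Y^n(z)\to\phi^{(q+1)}(t)\vec Y(z)/q!$ as $t_n\to t>0$, locally uniformly in $z<0$.

\emph{Step 2: Existence.} The scheme is equivalent to $\vec Z=\vec Z_{\rm lin}+T(\vec Z^2)$. Here $\vec Z_{\rm lin}$ has the coefficients $\sigma_k\dt^{q+1}\vec Y^n(z_k)$, and $T$ is the response to $\vec Q$. For $r=1,2$, let $[\vec Z]_r$ be the $\ell^r$ norm, over $k$, of $\max_n|\vec Z^n_k|$. The map $T$ is bounded in both norms, and $[\vec Z\vec Z']_r\le C[\vec Z]_1[\vec Z']_r$ by Young's inequality. By \eqref{eq:Ybound},
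\[
[\vec Z_{\rm lin}]_1\le C\dt^{q+1/2},\qquad[\vec Z_{\rm lin}]_2\le C\dt^{q+3/4}.
\]
The contraction principle gives a solution with $[\vec Z]_1\le C\dt^{q+1/2}$. It follows that
\begin{equation}\label{eq:Zclose}
[\vec Z]_2\le C\dt^{q+3/4},\qquad [\vec Z-\vec Z_{\rm lin}]_2\le C\dt^{2q+5/4}=o(\dt^{q+3/4}).
\end{equation}

\emph{Step 3: Size and location of $\vec Z^2$.} By Parseval's identity, $\int_0^1(\vec Z^n_{\rm lin})^2dx$ equals $8\dt^{2q+2}\sum_{k\text{ odd}}\vec Y^n(z_k)^2$. This is a Riemann sum in $\xi=k\pi\sqrt{\dt}$ with spacing $2\pi\sqrt{\dt}$. With \eqref{eq:Ybound} and \eqref{eq:Zclose} we obtain
\begin{equation}\label{eq:mass}
\dt^{-(2q+3/2)}\int_0^1\bT(\vec Z^n)^2dx\longrightarrow\frac{4\gamma}{\pi(q!)^2}\,\phi^{(q+1)}(t)^2\qquad\text{as }t_n\to t>0 .
\end{equation}
Cauchy's estimate and \eqref{eq:Ybound} give $|\partial_z\vec Y^n(z)|\le C/|z|$ for $z\le z_1$. Thus $|\vec Y^n(z_k)-\vec Y^n(z_{k+2})|\le C/k$. The sine coefficients of $\sin(\pi x)\vec Z^n_{\rm lin}$ are these differences times $2\dt^{q+1}$. Therefore, uniformly in $n$,
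\begin{equation}\label{eq:concentration}
\|\sin(\pi x)\vec Z^n\|_{L^2}=o(\dt^{q+3/4}).
\end{equation}

\emph{Step 4: Testing with $\chi$.} The sine coefficients $\chi_k$ of $\chi$ decay rapidly and vanish for odd $k$. For even $k$ we have $\sigma_k=0$, so \eqref{eq:modes} yields
\[
\int_0^1\err^n\chi\,dx=-\dt\sum_{j<n}\int_0^1\vec\beta_{n-1-j}^{\;T}\,(\vec Z^j)^2\,dx,\qquad
\vec\beta_m^{\;T}=\sum_kk\pi\chi_kR(z_k)^m\,\bT(I-z_kA)^{-1}\cos k\pi x .
\]
By dominated convergence, $\vec\beta_m-\psi_x(x,m\dt)\vec b\to0$ uniformly in $x$ and $m\dt\le\tf$. Since $\psi$ contains only even modes, $\psi_x(x,t')-\psi_x(0,t')$ vanishes at both ends of the interval, so it is $O(\sin\pi x)$. By \eqref{eq:Zclose} and \eqref{eq:concentration}, we may replace $\vec\beta_m$ by $\psi_x(0,m\dt)\vec b$ with an error $o(\dt^{2q+3/2})$. The claim now follows from \eqref{eq:mass} and dominated convergence in time.
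\end{proof}

\begin{corollary}\label{cor:interior}
In Theorem~\ref{thm:interior}, let $\gamma\ne0$ and $\phi^{(q+1)}\not\equiv0$ on $(0,t)$. Then the $L^1$ error at time $t$ on any interval $[a,1-a]$, $0<a<\frac12$, is at least $c\,\dt^{2q+3/2}$ with $c>0$, regardless of $p$. If all weights $b_i$ are positive and $p\ge q+2$, then $\gamma>0$.
\end{corollary}
\begin{proof}
Choose $\chi\not\equiv0$ supported in $[a,1-a]$ and nonnegative on $(0,\frac12)$. Hopf's lemma on $(0,\frac12)$ gives $\psi_x(0,t')>0$ for $t'>0$, so the limit is nonzero. If $p\ge q+2$, the nonzero vector $\sov{q+1}$ is orthogonal to $\vec b$, so it is not a multiple of $\ve$. Hence $\vec Y(z)\neq0$, and positive weights give $\gamma>0$.
\end{proof}

Crouzeix's three-stage DIRK scheme \cite[Chapter IV.6]{HW} is A-stable, with $p=4$, $q=1$, positive weights, and $R_\infty\approx-0.63$. Its interior order on \eqref{eq:model} is therefore at most $7/2$.

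\section{Modified Boundary Conditions for Nonlinear Problems}\label{sec:MBC}
From now on, a family of smooth functions is called $O(\dt^m)$ if it is so in every $C^k(\overline\Omega)$, uniformly in $t$. We assume that $F$, $g$, and $u^*$ are smooth, and that the equation and the b.c.\ hold, on a compact time interval $\mathcal I$ that contains $[0,\tf]$ in its interior.

\subsection{Explicit Prediction of the Stages}
Fix an integer $N\ge p$. Given a time $t$ and a smooth function $v$, we approximate $N$ consecutive RK steps by $N$ explicit fixed point sweeps, imposing no b.c. Put $\vec t_k=t+(k-1)\dt+\vc\,\dt$. Start from $v_k^{[0]}=v$ and $\vec V_k^{[0]}=v\ve$, and for $r=0,\dots,N-1$ set
\begin{equation}\label{eq:sweeps}
\begin{aligned}
v_k^{[r+1]}&=v+\dt\sum_{i=1}^k\bT\Nop\big(\vec t_i,\vec V_i^{[r]}\big), &&0\le k\le N,\\
\vec V_k^{[r+1]}&=v_{k-1}^{[r+1]}\,\ve+\dt\,A\,\Nop\big(\vec t_k,\vec V_k^{[r]}\big), &&1\le k\le N .
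\end{aligned}
\end{equation}
We write $v_k(t,v)$ and $\vec V_k(t,v)$ for the results of the last sweep, and $\Psi(t,v)=v_1(t,v)$.

\begin{lemma}[Accuracy of the prediction]\label{lem:prediction}
For $v=O(1)$:
\begin{enumerate}[\quad(1)]
\item $\vec V_1=v\ve+\dt\,A\,\Nop(\vec t_1,\vec V_1)+O(\dt^{N+1})$, and $\Psi(t,v)=R_\infty v+\bT A^{-1}\vec V_1$.
\item $v_k(t,v)=\Psi\big(t+(k-1)\dt,\,v_{k-1}(t,v)\big)+O(\dt^{N+1})$ for $1\le k\le N$.
\item $\Psi(t,u^*(t))=u^*(t+\dt)+O(\dt^{p+1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\Nop$ is locally Lipschitz from $C^{j+\ell}$ to $C^j$ for each $j$. Hence $\vec V_k^{[r]}-\vec V_k^{[r-1]}=O(\dt^r)$, and $\vec V_k$ satisfies the stage equations with starting value $v_{k-1}$ up to $O(\dt^{N+1})$. Also $v_k=R_\infty v_{k-1}+\bT A^{-1}\vec V_k$ holds exactly. This gives (1).

Two $O(1)$ families that satisfy the same stage equations up to $O(\dt^{N+1})$ differ by $O(\dt^{N+1})$, because each substitution of their difference into the equations gains a factor $\dt$. Comparing $\vec V_k(t,v)$ with $\vec V_1(t+(k-1)\dt,v_{k-1})$ gives (2).

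Both sides of (3) are smooth in $(x,\dt)$. Their Taylor coefficients up to $\dt^p$ are computed from (1) and the equation by the chain rule alone. They are therefore the same sums over rooted trees as for an ordinary differential equation \cite[Chapter II.2]{HNW}, and they agree by the order conditions.
\end{proof}

\subsection{A Barrier for Data-Based Boundary Conditions}
Consider the two problems
\begin{equation}\label{eq:burgers}
u_t+uu_x=u_{xx}+1,\qquad u_0=0,\qquad u(0,t)=t,\qquad u(1,t)=t+\beta(t),
\end{equation}
where either $\beta=0$, or $\beta\in C_c^\infty(0,\tf)$ is nonnegative and nonzero. Both have smooth solutions. They have the same forcing, the same initial data, and the same data at $x=0$. Any MBC built from these quantities and their derivatives, such as those of \cite{CGAD,Alonso,RSSZ}, prescribe the same stage values at $x=0$ for both.

\begin{theorem}[Barrier for data-based MBC]\label{thm:barrier}
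Suppose that $p\ge q+2$ and that the rational function $R$ has degree $s$. Apply the scheme to both problems \eqref{eq:burgers}, with the same values $\vec G^n$ at $x=0$ and any values at $x=1$. Assume that the stages remain uniformly bounded. Then for at least one of the problems, $\max_n\|u^n-u^*(t_n)\|_{L^\infty}$ is not $o(\dt^{q+2})$.
\end{theorem}
\begin{proof}
Let $u^*$ be either solution, and put $\vec V=\vec V_1(t_n,u^*(t_n))$ and $y(t)=u^*_x(0,t)$. We first compute $\vec V$ at $x=0$. Let $\Lop v=v_{xx}-(u^*v)_x$. By Lemma~\ref{lem:prediction}(1), the difference $\vec D=\vec V-u^*(t_n+\vc\,\dt)$ equals the residual \eqref{eq:residual} of $u^*$, plus $\dt\,A\Lop\vec D+O(\dt^{q+3})$. At $x=0$ the residual vanishes, since $u^*=t$ there. Differentiating the equation $q+1$ times in $t$ gives $\Lop\,\partial_t^{q+1}u^*=(q+1)y^{(q)}$ at $x=0$. Thus
\begin{equation}\label{eq:ideal}
\vec V|_{x=0}=t_n\ve+\dt\,\vc+\dt^{q+2}\,\frac{q+1}{q!}\,y^{(q)}(t_n)\,A\sov{q+1}+O(\dt^{q+3}).
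\end{equation}

Next, suppose that the error is $o(\dt^{q+2})$. We claim that $\vec E=\vec U-\vec V$ is $o(\dt^{q+2})$ in $L^\infty$, uniformly in $n$. By Lemma~\ref{lem:prediction}, with remainders in $L^\infty$,
\[
\vec E=\dt\,A\big(\vec E_x-(\vec V+\tfrac12\vec E)\vec E\big)_x+o(\dt^{q+2}),\qquad \bT A^{-1}\vec E=o(\dt^{q+2}).
\]
If the claim fails, then $\mu=\|\vec E\|_{L^\infty}\ge c\,\dt^{q+2}$ along a sequence of $\dt$ and $n$. Let the maximum be attained at $x_0$, and set $\vec W(X)=\vec E(x_0+\sqrt{\dt}\,X)/\mu$. The first equation shows that $\vec W_X-\sqrt{\dt}\,(\vec V+\frac12\vec E)\vec W$ has a bounded derivative. Since $\vec W$ is bounded, so is $\vec W_X$. A subsequence therefore converges locally uniformly, on a line or half-line, to a limit with
\[
\vec W_{XX}=A^{-1}\vec W,\qquad \bT A^{-1}\vec W=0,\qquad|\vec W(0)|=1 .
\]
Repeated differentiation gives $\bT A^{-k}\vec W=0$ for all $k\ge1$. So $\vec W(0)$ lies in a nontrivial $A$-invariant subspace orthogonal to $\vec b$. Passing to the quotient by this subspace shows that $R$ has degree less than $s$. This contradiction proves the claim.

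If both errors were $o(\dt^{q+2})$, then $\vec G^n$ would agree with \eqref{eq:ideal} up to $o(\dt^{q+2})$ for both problems. Since $A\sov{q+1}\ne0$, the two functions $y^{(q)}$ would coincide. For $\beta=0$ we have $u^*=t$ and $y=0$. In the other problem $y$ vanishes for small $t$, and it is positive at later times by Hopf's lemma applied to $u^*-t$. So $y^{(q)}\not\equiv0$ there, which is a contradiction.
\end{proof}

The theorem excludes the classical order for Crouzeix's scheme, for Gauss methods with $s\ge3$, and for Radau~IIA methods with $s\ge4$. It also shows that the third order observed for Burgers' equation in \cite[\S5.4]{RSSZ}, with $q=1$, cannot be improved by adding further terms of that kind.

\subsection{Look-Ahead Boundary Conditions}
Since $R(z)-1=z+O(z^2)$, there are unique vectors $\vec w_0,\dots,\vec w_N\in\mathbb{R}^s$ with
\begin{equation}\label{eq:weights}
\sum_{k=0}^N\vec w_k\,R(z)^k=(I-zA)^{-1}\ve+O(z^{N+1})\qquad\text{as }z\to0 .
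\end{equation}
They depend only on the scheme and on $N$. For a linear autonomous problem, they reconstruct the stages from the step values. The failure of this reconstruction for the actual problem is
\begin{equation}\label{eq:delta}
\vec\delta(t,v)=\vec V_1(t,v)-\sum_{k=0}^N\vec w_k\,v_k(t,v).
\end{equation}

We also need a filter at the BL scale $\eta=\dt^{1/\ell}$. This is a linear map $S:L^2\to C^\infty(\overline\Omega)$ such that
\begin{equation}\label{eq:filter}
\begin{aligned}
\|Sv\|_{H^k}&\le C_k\,\eta^{m-k}\|v\|_{H^m}&&\text{for }m\in\{0,\ell\},\ k\ge m,\\
Sv&=v+O(\dt^{N+1})&&\text{for }v=O(1).
\end{aligned}
\end{equation}
One choice is $Sv(x)=\sum_i\chi_i(x)\int\kappa_i(y)\,v(x+\eta y)\,dy$. Here $\{\chi_i\}$ is a smooth partition of unity on $\overline\Omega$, and $\kappa_i\in C_c^\infty$ is supported in a cone that points into $\Omega$ from every point of $\overline\Omega\cap\operatorname{supp}\chi_i$. Each $\kappa_i$ has integral one and vanishing moments of orders $1,\dots,\ell(N+1)-1$. Young's inequality and Taylor's formula give \eqref{eq:filter}.

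\begin{definition}[Look-ahead b.c.]
The look-ahead b.c.\ of depth $N$ are
\begin{equation}\label{eq:lookahead}
\vec G^n=\sum_{k=0}^N\vec w_k\,g(t_n+k\dt)+\Bop\,\vec\delta(t_n,Su^n).
\end{equation}
\end{definition}

In words, we predict $N$ steps ahead without b.c., compare the predicted boundary values with $g$, and correct the predicted stage values by a fixed combination of the mismatches. The result is still a one-step method. Since $\Nop$ is a differential operator, the sweeps are needed only near $\partial\Omega$. In terms of forward differences $\Delta g^n=g(t_n+\dt)-g(t_n)$, the first sum in \eqref{eq:lookahead} begins with
\[
g^n\ve+\Delta g^n\,\vc+\Delta^2g^n\,(A\vc-\tfrac12\vc)+\cdots .
\]

\begin{lemma}[Cancellation, and absence of a boundary mismatch]\label{lem:cancel}
\leavevmode
\begin{enumerate}[\quad(1)]
\item If $\Nop(t,u)=\Lop u$ with $\Lop$ linear and independent of $t$, then $\vec\delta\equiv0$.
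\item For any $\Nop$, the b.c.\ \eqref{eq:lookahead} and $\Bop u^n=g(t_n)$ imply $\Bop u^{n+1}=g(t_{n+1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $z=\dt\Lop$. By induction on $r$, the values $v_k^{[r]}$ and $\vec V_k^{[r]}$ are obtained by applying to $v$ the Taylor polynomials of degree $r$ of $R(z)^k$ and $R(z)^{k-1}(I-zA)^{-1}\ve$. For $r=N$, \eqref{eq:weights} gives (1).

Multiply \eqref{eq:weights} by $\bT A^{-1}$ and use \eqref{eq:R}. By uniqueness of the coefficients, $\bT A^{-1}\vec w_k$ equals $-R_\infty$ for $k=0$, equals $1$ for $k=1$, and vanishes otherwise. Lemma~\ref{lem:prediction}(1) then gives $\bT A^{-1}\vec\delta=0$. Hence $\bT A^{-1}\vec G^n=g(t_{n+1})-R_\infty g(t_n)$, and \eqref{eq:update} gives (2).
\end{proof}

\section{Convergence with the Classical Order}\label{sec:convergence}
\subsection{Assumptions and Main Result}
Let $\Lop(t)=\partial_u\Nop(t,u^*(t))$ be the linearization at the exact solution, and let $D=\{v\in H^\ell(\Omega):\Bop v=0\}$. We assume the following for $t\in\mathcal I$.
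\begin{enumerate}[(H1)]
\item There are inner products $\langle\cdot,\cdot\rangle_{(t)}$ on $L^2$, uniformly equivalent to the standard one and Lipschitz in $t$, and there is $\omega\ge0$, such that $\langle\Lop(t)v,v\rangle_{(t)}\le\omega\|v\|_{(t)}^2$ for $v\in D$.
\item For every integer $j\ge0$, the operator $\Aop(t)=\omega+1-\Lop(t)$ maps $D\cap H^{(j+1)\ell}$ bijectively onto $H^{j\ell}$.
\item $d<2\ell$.
\end{enumerate}
Thus (H1) is an energy estimate for the linearized problem, and (H2) is elliptic regularity. Since $\Aop(t)$ is smooth in $t$, so is its inverse. The assumptions hold in the following standard cases.
\begin{enumerate}[(i)]
\item Second-order systems in $d\le3$ with Dirichlet b.c.\ and strongly elliptic linearization. Here (H1) is G\aa rding's inequality. Quasilinear and fully nonlinear parabolic equations are included.
\item Schr\"odinger equations $u_t=\imath\Delta u+f(t,x,u)$ in $d\le3$, written as real systems, with Dirichlet or Neumann b.c.
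\item The equation $u_t+uu_x+u_{xxx}=f$ on $(0,1)$, with $u(0,t)$, $u(1,t)$, and $u_x(1,t)$ prescribed.
\item Symmetrizable quasilinear hyperbolic systems on $(0,1)$ with nonzero characteristic speeds and maximally dissipative linear b.c. The inner products come from the symmetrizer.
\end{enumerate}

\begin{theorem}[No order reduction]\label{thm:main}
Assume \eqref{eq:scheme_assumption} and (H1--H3), and use the look-ahead b.c.\ of depth $N$. In each of the following cases, for $\dt$ small enough, the stage equations of every step have exactly one solution in a fixed $C^\ell$ neighborhood of $u^*(t_n)\ve$. Moreover $\Bop u^n=g(t_n)$, and the stated bound holds for all $t_n\le\tf$.
\begin{enumerate}[\quad(1)]
\item Let $N\ge p\ge3$ and $u^0=u_0$. The step size may vary, with a bounded ratio between the largest step $\dt$ and the smallest step. Then
\[
\|u^n-u^*(t_n)\|_{L^2}\le C\dt^p .
\]
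\item Let $N\ge p+1$ and $u^0=u_0$, with constant steps. Then
\[
\|u^n-u^*(t_n)\|_{H^\ell}\le C\dt^p .
\]
\item Let $k\ge1$ and $N\ge p+2k-1$, with constant steps. There is a starting value $u^0=u_0+O(\dt^p)$ for which
\[
\|u^n-u^*(t_n)\|_{H^{k\ell}}\le C\dt^p .
\]
If the problem starts from rest, that is, $u^*(t)=u_0$ for $t\le0$, one can take $u^0=u_0$.
\end{enumerate}
\end{theorem}

By (H3), case (2) includes the maximum norm. For $\ell=2$ it also includes the boundary flux in $L^2(\partial\Omega)$. The condition on the start in (3) is unrelated to the stages. Even for backward Euler, the leading error term solves a linearized IBVP whose data need not be compatible at $t=0$.

\subsection{Linear Estimates at the Boundary Layer Scale}
For integers $j\ge0$ we use the $\dt$-dependent norms
\[
\|v\|_j=\sum_{i=0}^j\dt^i\|v\|_{H^{i\ell}},\qquad |v|_j=\sum_{i=0}^j\dt^i\|v\|_{H^{(i+1)\ell}} .
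\]
Thus $\|\cdot\|_0$ is the $L^2$ norm and $|\cdot|_0$ is the $H^\ell$ norm. We have
\begin{equation}\label{eq:norms}
\|v\|_{j+1}=\|v\|_0+\dt|v|_j,\qquad\|Jv\|_j+\|\Lop v\|_j\le C|v|_j,\qquad |\dt\,\Lop v|_j\le C|v|_{j+1}.
\end{equation}
By (H2), $|v|_j$ and $\|\Aop v\|_j$ are equivalent on $D$. Constants may depend on $j$, but not on $t$ or $\dt$, and $\dt$ is always assumed small.

\begin{lemma}[Frozen stage equations]\label{lem:linear}
The operator $I-\dt\,A\Lop(t):D^s\to(L^2)^s$ has an inverse $K$, and
\[
\|K\vec f\|_{j+1}\le C\|\vec f\|_j,\qquad |K\vec f|_{j+1}\le C|\vec f|_j\quad\text{if }\vec f\in D^s .
\]
Moreover $\|R(\dt\Lop(t))\|_{(t)}\le1+C\dt$.
\end{lemma}
\begin{proof}
We work in the complexified spaces. By (H1--H2), $\Lop-\omega$ is m-dissipative. Fix $\mu$ with $\operatorname{Re}\mu>0$. Then $v=(\mu-\dt\Lop)^{-1}f\in D$ exists, and $\|v\|_0\le C\|f\|_0$. From $\dt\,\Aop v=f+(\dt(\omega+1)-\mu)v$ and (H2) we get $\|v\|_{j+1}\le C(\|f\|_j+\|v\|_j)$. By induction, $\|v\|_{j+1}\le C\|f\|_j$.

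The system for $K\vec f$ is $(A^{-1}-\dt\Lop)K\vec f=A^{-1}\vec f$. Bring $A^{-1}$ to triangular form. Its diagonal entries have positive real parts, so back substitution gives the first estimate. The second follows because $\Aop K=K\Aop$ on $D^s$.

Finally, von Neumann's inequality, applied to the Cayley transform of $\Lop-\omega$, bounds $\|R(\dt\Lop)\|_{(t)}$ by the supremum of $|R|$ on $\operatorname{Re}z\le\omega\dt$. This is at most $1+C\dt$, since $R$ is A-stable and $R'$ is bounded on a slightly larger half plane.
\end{proof}

\subsection{The Nonlinearity and the Boundary Feedback}
Put $\rho=\dt^{1+d/(2\ell)}$. By (H3), $\dt^2=o(\rho)$. The next lemma says that errors of size $\rho$ see the frozen linear operator, up to a relative error $O(\dt)$.

\begin{lemma}[Frozen linearization]\label{lem:nonlinear}
Let $j\ge1$, $\kappa>0$, $t'=t+O(\dt)$, and $w=u^*(t)+O(\dt)$. If $|v|_j\le\kappa\rho$ and $|v'|_j\le\kappa\rho$, then for $i\in\{0,j\}$,
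\[
\big\|\Nop(t',w+v)-\Nop(t',w+v')-\Lop(t)(v-v')\big\|_i\le C_\kappa\,\dt\,|v-v'|_i .
\]
\end{lemma}
\begin{proof}
By interpolation, $\eta^{-d/2}\|y\|_j$ is equivalent to the $H^{j\ell}$ norm of $y(\eta\,\cdot)$ on $\Omega/\eta$. An extension operator for $\Omega$ that is bounded on all Sobolev spaces shows that the constants in the Sobolev and Moser inequalities on $\Omega/\eta$ are uniform for $\eta\le1$. Since $j\ell>d/2$, we obtain
\begin{equation}\label{eq:algebra}
\|y\|_{L^\infty}\le C\eta^{-d/2}\|y\|_j,\qquad\|ay\|_i\le C\eta^{-d/2}\|a\|_j\|y\|_i\quad(i=0,j).
\end{equation}
Let $F'$ be the derivative of $F$ in its last argument, and put $v_\theta=v'+\theta(v-v')$. The expression to be estimated is $\int_0^1(a_1+a_2)\,d\theta\,J(v-v')$, where
\[
a_1=F'(t',x,Jw)-F'(t,x,Ju^*(t)),\qquad a_2=F'(t',x,Jw+Jv_\theta)-F'(t',x,Jw).
\]
The function $a_1$ is $O(\dt)$ with all its derivatives. We have $\eta^{-d/2}\|Jv_\theta\|_j\le C\kappa\dt$, so Moser's composition estimate gives $\eta^{-d/2}\|a_2\|_j\le C_\kappa\dt$. Now apply \eqref{eq:algebra} and \eqref{eq:norms}.
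\end{proof}

\begin{lemma}[Small feedback]\label{lem:feedback}
Let $w=u^*(t)+O(\dt)$, and let $v$ be smooth with $|v|_j\le\kappa_j\rho$ for all $j$. Then for each $j\ge1$,
\[
\|\vec\delta(t,w+v)-\vec\delta(t,w)\|_j\le C\dt^2\,|v|_{j+N}.
\]
\end{lemma}
\begin{proof}
Collect all values of the $r$-th sweep \eqref{eq:sweeps} in one vector. Let $Z^{[r]}$ be the difference of these vectors for the starting values $w+v$ and $w$. Let $P^{[r]}$ be the vector obtained for the starting value $v$ when $\Nop$ is replaced by the fixed operator $\Lop=\Lop(t)$. It is a polynomial of degree $r$ in $\dt\Lop$, applied to $v$, so $|P^{[r]}|_j\le C|v|_{j+r}$. We claim that for all $j\ge1$,
\begin{equation}\label{eq:claim}
|Z^{[r]}|_j\le C|v|_{j+r},\qquad\|Z^{[r]}-P^{[r]}\|_j\le C\dt^2|v|_{j+r-1}.
\end{equation}
This is clear for $r=0$. Assume it for some $r$. The sweeps started from $w$ are all $u^*(t)+O(\dt)$, so Lemma~\ref{lem:nonlinear} applies. Together with \eqref{eq:norms} it gives
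\[
\|Z^{[r+1]}-P^{[r+1]}\|_j\le C\dt\,\|\Lop(Z^{[r]}-P^{[r]})\|_j+C\dt^2|Z^{[r]}|_j\le C\dt^2|v|_{j+r}.
\]
Using this with $j+1$ in place of $j$,
\[
|Z^{[r+1]}|_j\le|P^{[r+1]}|_j+\dt^{-1}\|Z^{[r+1]}-P^{[r+1]}\|_{j+1}\le C|v|_{j+r+1}.
\]
This proves \eqref{eq:claim}. The difference of the two values of $\vec\delta$ is a fixed linear combination of the entries of $Z^{[N]}$. By Lemma~\ref{lem:cancel}(1), the same combination annihilates $P^{[N]}$.
\end{proof}

\subsection{Error Propagation in One Step}
Let $2\le M\le N$. We call a family of smooth functions $\tilde u(t)=u^*(t)+O(\dt)$ a \emph{reference solution of order $M$} if
\begin{equation}\label{eq:reference}
\Bop\tilde u(t)=g(t),\qquad\Psi(t,\tilde u(t))=\tilde u(t+\dt)+O(\dt^{M+1})
\end{equation}
for $0\le t\le\tf+N\dt$. By Lemma~\ref{lem:prediction}(3), $u^*$ is one of order $p$. For $\err\in D$ put
\[
\vartheta(\err)=\min\big\{\|\err\|_0,\ \dt\,|\err|_0\big\}.
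\]
This quantity lets us estimate the error in $L^2$ and in $H^\ell$ at the same time.

\begin{proposition}[One step]\label{prop:step}
Let $\tilde u$ be a reference solution of order $M$, let $j\ge1$, and put $t=t_n$. Suppose that $\err=u^n-\tilde u(t)\in D$ and $|\err|_{j-1}\le\rho$. Then \eqref{eq:stages} with \eqref{eq:lookahead} has exactly one solution in a fixed $C^\ell$ neighborhood of $u^*(t)\ve$. The new error $\err^+=u^{n+1}-\tilde u(t+\dt)$ lies in $D$, and
\begin{align}
\|\err^+-R(\dt\Lop(t))\err\|_1&\le C\big(\dt\,\vartheta(\err)+\dt^{M+1}\big),\label{eq:step1}\\
|\err^+-R_\infty\err|_j&\le C\big(|\err|_{j-1}+\dt^M\big).\label{eq:step2}
\end{align}
\end{proposition}
\begin{proof}
Write $\Lop=\Lop(t)$, $\vartheta=\vartheta(\err)$, $\vec V=\vec V_1(t,\tilde u(t))$, and $\vec U=\vec V+\vec E$.

\emph{Step 1: The boundary values.} Since $g=\Bop\tilde u$, the b.c.\ \eqref{eq:lookahead} state that $\vec E-\vec\Lambda\in D^s$, where by \eqref{eq:delta}
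\[
\vec\Lambda=\sum_{k=0}^N\vec w_k\big(\tilde u(t+k\dt)-v_k(t,\tilde u(t))\big)+\vec\delta(t,Su^n)-\vec\delta(t,\tilde u(t)).
\]
The sum is $O(\dt^{M+1})$ by \eqref{eq:reference} and Lemma~\ref{lem:prediction}(2). By \eqref{eq:filter}, we have $Su^n-\tilde u(t)=S\err+O(\dt^{N+1})$, and for every $i$,
\[
|S\err|_i\le C|\err|_0\le C\rho,\qquad\dt\,|S\err|_i\le\|S\err\|_{i+1}\le C\|\err\|_0 .
\]
Hence $\dt|S\err|_i\le C\vartheta$. Lemma~\ref{lem:feedback} now gives $\|\vec\Lambda\|_i\le C(\dt\,\vartheta+\dt^{M+1})$ for every $i$.

\emph{Step 2: The stages.} Put $\vec Q(\vec E)=\Nop(\vec t_1,\vec V+\vec E)-\Nop(\vec t_1,\vec V)-\Lop\vec E$. By Lemma~\ref{lem:prediction}(1), the stage equations are
\[
(I-\dt\,A\Lop)\vec E=\err\,\ve+\vec r+\dt\,A\vec Q(\vec E),\qquad \vec r=O(\dt^{N+1}).
\]
Together with the b.c., they are equivalent to
\begin{equation}\label{eq:fixedpoint}
\vec E=K(\err\,\ve)+\vec\Theta+\dt\,KA\vec Q(\vec E),\qquad
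\vec\Theta=\vec\Lambda+K\big(\vec r-(I-\dt\,A\Lop)\vec\Lambda\big).
\end{equation}
By Step 1 and Lemma~\ref{lem:linear},
\begin{equation}\label{eq:Theta}
\|\vec\Theta\|_i\le C(\dt\,\vartheta+\dt^{M+1})\qquad\text{for every }i .
\end{equation}
Consequently
\[
|K(\err\,\ve)+\vec\Theta|_j\le C(|\err|_{j-1}+\dt^M)\le\tfrac12\kappa\rho
\]
for a constant $\kappa$. On the ball $|\vec E|_j\le\kappa\rho$, Lemmas~\ref{lem:linear} and~\ref{lem:nonlinear} give, for $i\in\{0,j\}$,
\begin{equation}\label{eq:contraction}
\begin{split}
\big|\dt\,KA\big(\vec Q(\vec E)-\vec Q(\vec E')\big)\big|_i&\le\big\|KA\big(\vec Q(\vec E)-\vec Q(\vec E')\big)\big\|_{i+1}\\
&\le C\|\vec Q(\vec E)-\vec Q(\vec E')\|_i\le C_\kappa\dt\,|\vec E-\vec E'|_i .
\end{split}
\end{equation}
Since $\vec Q(0)=0$, the map in \eqref{eq:fixedpoint} is a contraction of the ball. Its fixed point satisfies
\begin{equation}\label{eq:Ebound}
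|\vec E|_j\le C(|\err|_{j-1}+\dt^M).
\end{equation}
By \eqref{eq:algebra}, $\vec U$ is within $C\dt$ of $u^*(t)\ve$ in $C^\ell$.

For uniqueness, take two solutions within a distance $c_0$ of $u^*(t)\ve$ in $C^\ell$. The mean value theorem bounds the difference of their values of $\vec Q$ in $L^2$ by $C(c_0+\dt)|\vec E-\vec E'|_0$. So \eqref{eq:fixedpoint} gives $|\vec E-\vec E'|_0\le C(c_0+\dt)|\vec E-\vec E'|_0$, and they coincide if $c_0$ is small.

\emph{Step 3: The update.} Lemma~\ref{lem:linear} gives $\dt|K(\err\,\ve)|_0\le C\vartheta$. Insert this, \eqref{eq:Theta}, and \eqref{eq:contraction} with $i=0$ into \eqref{eq:fixedpoint}. We get $\dt|\vec E|_0\le C(\vartheta+\dt^{M+1})$, and then
\begin{equation}\label{eq:Eclose}
\|\vec E-K(\err\,\ve)\|_1\le\|\vec\Theta\|_1+C\dt^2|\vec E|_0\le C(\dt\,\vartheta+\dt^{M+1}).
\end{equation}
By \eqref{eq:update}, Lemma~\ref{lem:prediction}(1), and \eqref{eq:reference},
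\[
\err^+=R_\infty\err+\bT A^{-1}\vec E+O(\dt^{M+1}).
\]
Now \eqref{eq:Ebound} gives \eqref{eq:step2}. By \eqref{eq:R}, $R(\dt\Lop)\err=R_\infty\err+\bT A^{-1}K(\err\,\ve)$, so \eqref{eq:Eclose} gives \eqref{eq:step1}. Finally, $\err^+\in D$ by Lemma~\ref{lem:cancel}(2).
\end{proof}

\subsection{Proof of the Main Result}
We need a reference solution that is more accurate than $u^*$. The construction is the classical one for asymptotic expansions of the global error \cite[Chapter II.8]{HNW}. It applies here because $\Psi$ involves no b.c.\ and so produces no BLs.

\begin{lemma}[Smooth reference solution]\label{lem:reference}
There is a reference solution of order $N$ of the form $\tilde u=u^*+\sum_{j=p}^{N-1}\dt^ja_j$, where the $a_j\in C^\infty(\mathcal I\times\overline\Omega)$ are independent of $\dt$ and $a_j(t)\in D$. If the problem starts from rest, then $\tilde u(0)=u_0$.
\end{lemma}
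\begin{proof}
Suppose that $\tilde u$ has this form, with the sum ending at $j-1$, and has order $j$. For $j=p$ this holds with $\tilde u=u^*$. The defect $\Psi(t,\tilde u(t))-\tilde u(t+\dt)$ is smooth in $(t,x,\dt)$. So for $t\ge0$ it equals $\dt^{j+1}r(t)+O(\dt^{j+2})$, where the Taylor coefficient $r$ is smooth on $\mathcal I\times\overline\Omega$.

Since $\Psi(t,v)=v+\dt\,\Nop(t,v)+\dt^2(\cdots)$ with a smooth remainder, adding $\dt^ja$ to $\tilde u$ changes the defect to
\[
\dt^{j+1}\big(r+\Lop a-a'\big)+O(\dt^{j+2}).
\]
Multiply $r$ by a cutoff in time that equals one for $t\ge0$ and vanishes near the left end of $\mathcal I$. By Lemma~\ref{lem:smooth} there is a smooth $a$ with $a'=\Lop a+r$ and $a(t)\in D$. Taking $a_j=a$ raises the order to $j+1$.

If the problem starts from rest, then $\Nop(t,u_0)=0$ for $t\le0$. By induction, each $r$ and each $a_j$ then vanishes for $t\le0$.
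\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tilde u$ be a reference solution of order $M\ge3$, and put $\err^n=u^n-\tilde u(t_n)$. Suppose that $\err^0\in D$ and $|\err^0|_0=O(\dt^2)$. On $D$, the norm $[v]_t=\|\Aop(t)v\|_{(t)}$ is uniformly equivalent to $|v|_0$. Both $[\,\cdot\,]_t$ and $\|\cdot\|_{(t)}$ change by a factor of at most $1+C\dt$ in one step. Since $R(\dt\Lop)$ commutes with $\Aop$ on $D$, it has norm at most $1+C\dt$ in both.

Assume that $|\err^n|_0\le\rho$, and apply Proposition~\ref{prop:step} with $j=1$. The left side of \eqref{eq:step1} controls both $\|\cdot\|_0$ and $\dt|\cdot|_0$. Using the two bounds contained in $\vartheta$, we obtain
\[
\|\err^{n+1}\|_{(t_{n+1})}\le(1+C\dt)\|\err^n\|_{(t_n)}+C\dt^{M+1},\qquad
[\err^{n+1}]_{t_{n+1}}\le(1+C\dt)[\err^n]_{t_n}+C\dt^M .
\]
Gronwall's inequality yields
\begin{equation}\label{eq:global}
\|\err^n\|_0\le C\big(\|\err^0\|_0+\dt^M\big),\qquad|\err^n|_0\le C\big(|\err^0|_0+\dt^{M-1}\big).
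\end{equation}
The second bound is $O(\dt^2)=o(\rho)$. By induction, the assumption $|\err^n|_0\le\rho$ therefore holds for all $t_n\le\tf$.

For (1), take $\tilde u=u^*$, $M=p$, and $\err^0=0$. This reference solution does not depend on the step size, so the recursions hold with the size of the current step. Since all steps are comparable, the induction is unchanged, and the first bound in \eqref{eq:global} is the claim.

For (2), take $\tilde u$ from Lemma~\ref{lem:reference} and $M=N\ge p+1$. Then $\err^0=u_0-\tilde u(0)$ lies in $D$ and is $O(\dt^p)$. The second bound in \eqref{eq:global} gives $|\err^n|_0\le C\dt^p$, and $\tilde u-u^*=O(\dt^p)$.

For (3), take the same $\tilde u$ and $u^0=\tilde u(0)$. Then $\err^0=0$ and $|\err^n|_0\le C\dt^{N-1}$. We claim that $|\err^n|_j\le C\dt^{N-1-j}$ for $j\le k-1$. If this holds for $j-1$, then $|\err^n|_{j-1}\le\rho$, because $N-j\ge2$. Proposition~\ref{prop:step} thus applies with this $j$. Since $|R_\infty|\le1$, \eqref{eq:step2} gives $|\err^{n+1}|_j\le|\err^n|_j+C\dt^{N-j}$, and summing over $n$ proves the claim for $j$. Finally,
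\[
\|\err^n\|_{H^{k\ell}}\le\dt^{1-k}|\err^n|_{k-1}\le C\dt^{N-2k+1}\le C\dt^p .\qedhere
\]
\end{proof}

\begin{remark}[Incompressible Navier-Stokes equations]\label{rem:NS}
Let $d\le3$, let $\mathcal P$ be the Leray projection, and take $\Nop(t,u)=\mathcal P(\nu\Delta u-u\cdot\nabla u+f)$, with Dirichlet data $g$ tangential to $\partial\Omega$. Intersect all function spaces with the range of $\mathcal P$, and use the filter $\mathcal PS$. The proofs of Lemmas~\ref{lem:prediction} and~\ref{lem:nonlinear} are unchanged, because $\mathcal P$ is bounded on every $H^k$. No other step uses that $\Nop$ is local. Assumption (H1) is the energy estimate, and (H2) is the regularity of the Stokes problem \cite{Temam}. So Theorem~\ref{thm:main} holds, although the sweeps now require projections on the whole domain. The pressure gradient is $(I-\mathcal P)(\nu\Delta u-u\cdot\nabla u+f)$. Hence case (2) gives order $p$ for the pressure, up to its additive constant, and for the wall stress, lift, and drag.
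\RemarkEnd
\end{remark}

\section{Conclusions and Outlook}\label{sec:outlook}
Two conclusions of the linear theory fail for nonlinear IBVPs. The BLs can lower the order away from the boundary, and they cannot in general be suppressed using local data. Nevertheless, order reduction can be removed without changing the scheme. The look-ahead b.c.\ take from the numerical solution only what the data cannot supply, and this perturbs each step by $O(\dt)$. The scheme then converges at its classical order, satisfies the b.c.\ exactly at every step, and, with a suitable start, retains that order in as many derivatives as desired.

Several cases are not covered.
\begin{enumerate}[(i)]
\item The b.c.\ are linear, and the solution is smooth. Nonlinear b.c.\ and corner singularities require further work.
\item Assumptions (H2--H3) exclude hyperbolic systems in more than one dimension.
\item Schemes with singular $A$, such as DIRK schemes with an explicit first stage, are excluded by \eqref{eq:scheme_assumption}.
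\item The analysis is semi-discrete and asymptotic, and we report no computations. The size of the error constants, and the best choice of filter on a given spatial grid, remain to be studied.
\end{enumerate}

\appendix
\section{Smooth Solutions of the Linearized Problem}
\begin{lemma}\label{lem:smooth}
Assume (H1--H2), and let $r\in C^\infty(\mathcal I\times\overline\Omega)$ vanish near the left end of $\mathcal I$. Then $a'=\Lop(t)a+r$ has a solution $a\in C^\infty(\mathcal I\times\overline\Omega)$ with $a(t)\in D$. It vanishes on every initial segment of $\mathcal I$ on which $r$ vanishes.
\end{lemma}
\begin{proof}
We use Kato's theorem \cite[Chapter 5, Theorems 4.8 and 5.3]{Pazy}. If $\mathcal M(t)$ is a stable family of generators on $L^2$ with constant domain $D$, strongly $C^1$ on $D$, and if $r\in C^1(\mathcal I;L^2)$, then $a'=\mathcal Ma+r$ with zero initial value has a unique solution in $C^1(\mathcal I;L^2)\cap C(\mathcal I;D)$.

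Consider all families $\mathcal M=\Lop+B$ with $B$ a smooth family of bounded operators on $L^2$. Each is stable, because $\mathcal M(t)$ minus a constant is m-dissipative for norms that are Lipschitz in $t$. We show by induction on $k$ that $a\in C^k(\mathcal I;L^2)$ for all such families, and for all $r\in C^\infty(\mathcal I;L^2)$ that vanish near the left end. The case $k=1$ is Kato's theorem. After multiplying $a$ and $r$ by $e^{-\lambda t}$, we may assume that $\mathcal M(t):D\to L^2$ is invertible. Let $y$ solve
\[
y'=(\mathcal M+\mathcal M'\mathcal M^{-1})y+r'-\mathcal M'\mathcal M^{-1}r
\]
with zero initial value. This problem is of the same type, so $y\in C^k(\mathcal I;L^2)$. The function $\hat a=\mathcal M^{-1}(y-r)$ satisfies $\hat a'=y=\mathcal M\hat a+r$. By uniqueness $a=\hat a$, so $a\in C^{k+1}(\mathcal I;L^2)$.

For $\mathcal M=\Lop$ we have $a=\Aop^{-1}((\omega+1)a-a'+r)$. By (H2) and induction on $j$, it follows that $a\in C^\infty(\mathcal I;H^{j\ell})$ for all $j$. The last assertion follows from uniqueness.
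\end{proof}

\begin{thebibliography}{99}
\bibitem{AGC} S.~Abarbanel, D.~Gottlieb, and M.~H. Carpenter. On the removal of boundary errors caused by Runge-Kutta integration of nonlinear partial differential equations. \emph{SIAM J. Sci. Comput.}, 17:777--782, 1996.
\bibitem{Alonso} I.~Alonso-Mallo. Runge-Kutta methods without order reduction for linear initial boundary value problems. \emph{Numer. Math.}, 91:577--603, 2002.
\bibitem{AC04} I.~Alonso-Mallo and B.~Cano. Avoiding order reduction of Runge-Kutta discretizations for linear time-dependent parabolic problems. \emph{BIT}, 44:1--20, 2004.
\bibitem{AC21} I.~Alonso-Mallo and B.~Cano. Efficient time integration of nonlinear partial differential equations by means of Rosenbrock methods. \emph{Mathematics}, 9:1970, 2021.
\bibitem{ACP} C.~Arranz-Sim\'on, B.~Cano, and C.~Palencia. Rational methods for abstract semilinear problems without order reduction. Preprint, 2025.
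\bibitem{BKSS} A.~Biswas, D.~Ketcheson, B.~Seibold, and D.~Shirokoff. Design of DIRK schemes with high weak stage order. \emph{Commun. Appl. Math. Comput. Sci.}, 18:1--28, 2023.
\bibitem{CM} B.~Cano and M.~J. Moreta. Avoiding order reduction with explicit Runge-Kutta exponential methods in nonlinear initial boundary value problems. arXiv:2211.11318.
\bibitem{CGAD} M.~H. Carpenter, D.~Gottlieb, S.~Abarbanel, and W.-S. Don. The theoretical accuracy of Runge-Kutta time discretizations for the initial boundary value problem: a study of the boundary error. \emph{SIAM J. Sci. Comput.}, 16:1241--1252, 1995.
\bibitem{GLCG} V.~Gonz\'alez-Tabernero, J.~G. L\'opez-Salas, M.~J. Castro-D\'iaz, and J.~A. Garc\'ia-Rodr\'iguez. Boundary treatment for high-order IMEX Runge-Kutta local discontinuous Galerkin schemes for multidimensional nonlinear parabolic PDEs. arXiv:2410.02927.
\bibitem{HNW} E.~Hairer, S.~P. N{\o}rsett, and G.~Wanner. \emph{Solving Ordinary Differential Equations I}. Springer, 2nd edition, 1993.
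\bibitem{HW} E.~Hairer and G.~Wanner. \emph{Solving Ordinary Differential Equations II}. Springer, 2nd edition, 1996.
\bibitem{KLL} P.~C. Kunstmann, B.~Li, and C.~Lubich. Runge-Kutta time discretization of nonlinear parabolic equations studied via discrete maximal parabolic regularity. \emph{Found. Comput. Math.}, 18:1109--1130, 2018.
\bibitem{LOinterior} C.~Lubich and A.~Ostermann. Interior estimates for time discretizations of parabolic equations. \emph{Appl. Numer. Math.}, 18:241--251, 1995.
\bibitem{LOquasi} C.~Lubich and A.~Ostermann. Runge-Kutta approximation of quasi-linear parabolic equations. \emph{Math. Comp.}, 64:601--627, 1995.
\bibitem{OR} A.~Ostermann and M.~Roche. Runge-Kutta methods for partial differential equations and fractional orders of convergence. \emph{Math. Comp.}, 59:403--420, 1992.
\bibitem{OT} A.~Ostermann and M.~Thalhammer. Convergence of Runge-Kutta methods for nonlinear parabolic equations. \emph{Appl. Numer. Math.}, 42:367--380, 2002.
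\bibitem{Pathria} D.~Pathria. The correct formulation of intermediate boundary conditions for Runge-Kutta time integration of initial boundary value problems. \emph{SIAM J. Sci. Comput.}, 18:1255--1266, 1997.
\bibitem{Pazy} A.~Pazy. \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}. Springer, 1983.
\bibitem{RBSS} S.~B. Roberts, A.~Biswas, D.~Shirokoff, and B.~Seibold. Adaptive diagonally implicit Runge-Kutta methods devoid of order reduction for semilinear ODEs. arXiv:2609.11069.
\bibitem{RSBS} S.~B. Roberts, D.~Shirokoff, A.~Biswas, and B.~Seibold. A stiff order condition theory for Runge-Kutta methods applied to semilinear ODEs. arXiv:2505.15099.
\bibitem{RSSZ} R.~R. Rosales, B.~Seibold, D.~Shirokoff, and D.~Zhou. Spatial manifestations of order reduction in Runge-Kutta methods for initial boundary value problems. \emph{Commun. Math. Sci.}, 22, 2024. arXiv:1712.00897.
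\bibitem{Strang} G.~Strang. Accurate partial difference methods II. Non-linear problems. \emph{Numer. Math.}, 6:37--46, 1964.
\bibitem{Temam} R.~Temam. \emph{Navier-Stokes Equations: Theory and Numerical Analysis}. North-Holland, 1977.
\bibitem{WZS} H.~Wang, Q.~Zhang, and C.-W. Shu. Third order implicit-explicit Runge-Kutta local discontinuous Galerkin methods with suitable boundary treatment for convection-diffusion problems with Dirichlet boundary conditions. \emph{J. Comput. Appl. Math.}, 342:164--179, 2018.
\bibitem{ZHR} W.~Zhao, J.~Huang, and S.~J. Ruuth. Boundary treatment of high order Runge-Kutta methods for hyperbolic conservation laws. arXiv:2001.09854.
\end{thebibliography}

\end{document}
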